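\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ok}{\overline{\kappa}}
\newcommand{\uk}{\underline{\kappa}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The strongly nonlocal Allen--Cahn limit]{The strongly nonlocal Allen--Cahn limit:\\ general data, interacting fronts, and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

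\begin{abstract}
We determine the sharp interface limit of the fractional Allen--Cahn equation of order $2s<1$, for all times and without preparing the initial data. The kernel may be anisotropic, and the potential may have several wells, possibly degenerate. The limit is the integer part of the unique viscosity solution of a single level set equation. This equation describes interacting fronts that move by fractional mean curvature, through all singularities. For one smooth front and the fractional Laplacian we also find the exact order of the error in the position of the interface. It is $\ep^{2s}$ for $s<\frac14$, $\ep^{1/2}|\log\ep|$ for $s=\frac14$, and $\ep^{1-2s}$ for $s>\frac14$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the limit as $\ep\to0$ in the equation
\begin{equation}\label{pde}
\ep\partial_tu^\ep=\I[u^\ep]-\frac1{\ep^{2s}}W'(u^\ep)\quad\text{in }(0,\infty)\times\R^n,\qquad n\ge2,\quad s\in(0,\tfrac12).
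\end{equation}
Here $\I$ is a nonlocal diffusion of order $2s$ and $W$ is a potential with wells at the integers. The equation includes the fractional Allen--Cahn equation and the Peierls--Nabarro model for dislocations.

Hasani and Patrizi \cite{HP1} proved that the limiting interface moves by fractional mean curvature. They assume that $\I$ is the fractional Laplacian, that $W$ is a smooth double well with $W''(0)=W''(1)>0$, and that the initial datum is the exact transition profile around a smooth bounded set. In \cite{HP2} they found the law of motion of several nested fronts, and proved convergence on a time interval on which a smooth, strictly nested solution of that law is assumed to exist. A weak formulation past singularities is left open there. Neither theorem gives a rate.

We give such a formulation and prove convergence for all times, for general data, kernels and wells. We then find the optimal rate in the setting of \cite{HP1}, as long as the front is smooth.

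\subsection{Setting of the problem and main results}
The operator is
\begin{equation}\label{K}
\I[u](x)=\int_{\R^n}\big(u(x+z)-u(x)\big)K(z)\,dz,\qquad K(z)=\frac{g(z/|z|)}{|z|^{n+2s}},
\end{equation}
where $g\in L^\infty(S^{n-1})$ is even and nonnegative, with $\int g>0$. We write $\I_1$ for the operator on $\R$ with kernel $|y|^{-1-2s}$. We assume that
\begin{equation}\label{W}
\begin{cases}
W\in C^{1,1}(\R)\text{ is $1$-periodic},\\
W=0\text{ on }\Z,\quad W>0\text{ on }\R\setminus\Z,\\
W\text{ is convex on }[-\theta_0,\theta_0]\text{ for some }\theta_0\in(0,\frac12).
\end{cases}
\end{equation}
A double well on $[0,1]$ is covered by extending it periodically. Its two wells may then have different curvatures, or be flat to any order. Let $\theta_-<0<\theta_+$ be the nonzero critical points of $W$ closest to $0$. Thus $(\theta_-,\theta_+)$ is the basin of attraction of $0$ for $\dot u=-W'(u)$.

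By Lemma \ref{layers}, there is a unique increasing solution of
\begin{equation}\label{phi}
\I_1[\phi]=W'(\phi)\ \text{ in }\R,\qquad\phi(-\infty)=0,\quad\phi(0)=\tfrac12,\quad\phi(+\infty)=1.
\end{equation}
Set
\[
c_0^{-1}=\int_\R\dot\phi^2\,d\xi,\qquad N(p)=\Big(\frac12\int_{S^{n-1}}|p\cdot\theta|^{2s}g(\theta)\,d\theta\Big)^{\frac1{2s}}.
\]
The limit problem is
\begin{equation}\label{LS}
\partial_tU=c_0N(\nabla U)\ \mathrm{P.V.}\!\int_{\R^n}\Big(\big\lfloor U(t,x+z)-U(t,x)\big\rfloor+\frac12\Big)K(z)\,dz.
\end{equation}
For every bounded, uniformly continuous datum $U_0$ it has a unique global viscosity solution (Proposition \ref{exist}). Where the boundaries of the sets $\Omega^k_t=\{U(t,\cdot)>k\}$, $k\in\Z$, are smooth, \eqref{LS} prescribes the outward velocity
\begin{equation}\label{law}
c_0N(e)\Big(\frac12H_{2s}(\Omega^k_t)+\sum_{j\ne k}\I[\one_{\Omega^j_t}]\Big)\quad\text{on }\partial\Omega^k_t.
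\end{equation}
Here $e$ is the unit normal and $H_{2s}(\Omega)(x)=\mathrm{P.V.}\int(\one_\Omega-\one_{\Omega^c})(x+z)K(z)\,dz$. For $g\equiv1$ this is the law found in \cite{HP2}.

\begin{thm}\label{main}
Assume \eqref{K} and \eqref{W}. Let $u^\ep$ solve \eqref{pde} with measurable data $u_0^\ep$ that are bounded uniformly in $\ep$. Let $U$ solve \eqref{LS} with a bounded, uniformly continuous datum $U_0$.
\begin{enumerate}
\item[(a)] If $\liminf_*u_0^\ep>k+\theta_-$ on $\{U_0>k\}$ for all $k\in\Z$, then $\liminf_*u^\ep\ge k$ on $\{t>0,\ U>k\}$ for all $k\in\Z$.
\item[(b)] If $\limsup^*u_0^\ep<k+\theta_+$ on $\{U_0<k+1\}$ for all $k\in\Z$, then $\limsup^*u^\ep\le k$ on $\{t>0,\ U<k+1\}$ for all $k\in\Z$.
\end{enumerate}
When both hypotheses hold,
\[
u^\ep\to\lfloor U\rfloor\quad\text{locally uniformly in }\{(t,x):t>0,\ U(t,x)\notin\Z\}.
\]
\end{thm}

The main theorems of \cite{HP1} and \cite{HP2} are special cases; see Remarks \ref{onefront} and \ref{smoothfronts}. For a bistable potential, Theorem \ref{main} applies to every bounded, uniformly continuous datum.

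\begin{cor}\label{cor}
Suppose also that $W'$ has exactly one zero $\theta$ in $(0,1)$. Let $u^\ep(0,\cdot)=u_0$ be bounded and uniformly continuous, and let $U$ solve \eqref{LS} with $U_0=u_0+1-\theta$. Then $u^\ep\to\lfloor U\rfloor$ locally uniformly in $\{t>0,\ U\notin\Z\}$.
\end{cor}

Indeed, in this case $\theta_+=\theta$ and $\theta_-=\theta-1$.

The set $\{U\in\Z\}$ may have interior \cite{CDNV}, and it must be excluded in Theorem \ref{main}. To see this, note that $U+\lambda$ solves \eqref{LS} for every constant $\lambda$. Corollary \ref{cor} and a diagonal argument then give $\lambda_\ep\downarrow0$ such that, on $\{U=k\}$, the data $u_0+\lambda_\ep$ produce the limit $k$ and the data $u_0-\lambda_\ep$ produce the limit $k-1$.

Our second result concerns the rate. Put
\[
\omega=\omega_\ep=\begin{cases}\ep^{2s}&\text{if }0<s<\frac14,\\ \ep^{1/2}|\log\ep|&\text{if }s=\frac14,\\ \ep^{1-2s}&\text{if }\frac14<s<\frac12.\end{cases}
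\]
We now take the hypotheses of \cite{HP1}:
\begin{equation}\label{reg}
N(p)=|p|\text{ with $g$ constant},\qquad W\in C^{3,\nu}([0,1]),\qquad\alpha:=W''(0)=W''(1)>0,
\end{equation}
for some $\nu\in(0,1)$. Any other constant $g$ reduces to this one on multiplying $\ep$ and $t$ by constants.

\begin{thm}\label{rate}
Assume \eqref{W} and \eqref{reg}. Let $(\Omega_t)_{0\le t\le T}$ be a smooth family of open sets whose boundaries $\Gamma_t$ are compact and move with outward velocity $\frac{c_0}2H_{2s}(\Omega_t)$. Let $d$ be the signed distance to $\Gamma_t$, positive in $\Omega_t$, and let $u^\ep_0=\phi(d(0,\cdot)/\ep)$.
\begin{enumerate}
\item[(i)] There is $C$ such that, for small $\ep$,
\[
\phi\Big(\frac{d-C\omega_\ep}\ep\Big)-C\ep^{2s}\le u^\ep\le\phi\Big(\frac{d+C\omega_\ep}\ep\Big)+C\ep^{2s}\quad\text{in }[0,T]\times\R^n.
\]
In particular, $\{u^\ep(t,\cdot)=\frac12\}$ is within Hausdorff distance $O(\omega_\ep)$ of $\Gamma_t$.
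\item[(ii)] This order is optimal for every $s$ and every such $W$. For $\Omega_0$ equal to at least one of $B_1$ and $\R^n\setminus\overline B_1$, there are $c,t_1>0$ such that
\[
\dist\big(\{u^\ep(t,\cdot)=\tfrac12\},\Gamma_t\big)\ge c\,t\,\omega_\ep
\]
for each $t\in(0,t_1]$ and all small $\ep$. One can take $\Omega_0=B_1$ if $s\ge\frac14$ or if $W(u)=W(1-u)$.
\end{enumerate}
\end{thm}

\subsection{Strategies and prior work}
For the classical Allen--Cahn equation, Chen \cite{Chen} proved generation and propagation of smooth interfaces. Convergence past singularities is due to Evans, Soner and Souganidis \cite{ESS}; see also \cite{BSS,BS}. Imbert and Souganidis \cite{IS} began the fractional theory, allowing anisotropic kernels but assuming the existence of certain traveling waves and correctors. The results closest to ours are \cite{HP1,HP2}. One-dimensional fronts are treated in \cite{DFV} for $s<\frac12$, and in \cite{MP}, with annihilation, for $s=\frac12$.

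Encoding many interacting fronts by an integer part is an idea of Forcadel, Imbert and Monneau \cite{FIM}, who use integrable kernels and Slep\v cev's notion of solution \cite{Sl}. A related one-dimensional equation with a singular kernel appears in \cite{MPP}. Imbert \cite{Im} developed the theory of one front with a singular kernel. We combine the two formulations.

The proof of Theorem \ref{main} uses half-relaxed limits, in the spirit of \cite{BS}. It departs from \cite{HP1,HP2} in two ways. First, the barrier is placed only in a small ball, and outside that ball we keep $u^\ep$ itself. The curvature and all the other fronts then act as one constant force. Second, no corrector is needed. Perturbing the reaction term is a classical way to obtain barriers \cite{Chen,BSS}, and it normally leads to traveling waves. We instead absorb the drift into the potential, so that the barrier is a stationary layer of a nearby balanced potential. Such layers exist by a theorem of Cabr\'e and Sire \cite{CS}. Nothing is linearized, which is why degenerate wells are allowed. Layers for degenerate wells are studied in their own right in \cite{DDPV}.

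For Theorem \ref{rate} we do use the corrector of \cite{DFV,HP1}. The operator $\A$ of Section \ref{secrate} is a version of the auxiliary function $\bar a_\ep$ of \cite{PV,HP1}, and we estimate it sharply. The initial layer is handled by the device of Fife and McLeod \cite{FM}.

\subsection{Future directions}
We prove no rate after the first singularity, and none for degenerate wells, anisotropic kernels or several fronts. It is natural to ask whether, under \eqref{reg} and for Lipschitz $U_0$, the interface stays within $\{\dist(U,\Z)\le C\omega_\ep\}$ on every bounded time interval. We also do not address the existence of smooth solutions of \eqref{law} with several fronts. For one front, see \cite{JL}.

\subsection{Organization of the paper}
Section \ref{secLS} introduces the level set equation, and Section \ref{secheur} gives the formal picture. Sections \ref{secprel} and \ref{secphi} collect facts on $\I$ and on one-dimensional profiles. Barriers are built in Section \ref{secbar}. Theorems \ref{main} and \ref{rate} are proved in Sections \ref{secmain} and \ref{secrate}. The proofs postponed from Sections \ref{secLS} and \ref{secphi} are in Sections \ref{secwp} and \ref{sec1d}.

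\subsection{Notations}
Throughout, $\delta=\ep^{2s}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The open ball is $B_r(x)$, and $B_r=B_r(0)$. A dot is a derivative in the one-dimensional variable $\xi$. Constants $C,c>0$ do not depend on $\ep$. We write $\liminf_*u^\ep(X)$ for the lower limit of $u^\ep(Y)$ as $(\ep,Y)\to(0,X)$, and define $\limsup^*$ in the same way.

\section{Motion of interacting fronts}\label{secLS}

\subsection{The nonlocal curvature}
\begin{lem}\label{slab}
For $p\ne0$, $h\in\R$ and $\Lambda,r>0$,
\[
\int_{\{|z|<r,\ |p\cdot z-h|\le\Lambda|z|^2\}}K(z)\,dz\le C\,\frac\Lambda{|p|}\,r^{1-2s}.
\]
\end{lem}
\begin{proof}
In the shell $\varrho/2\le|z|<\varrho$, the domain lies in a slab of width $2\Lambda\varrho^2/|p|$. It therefore has volume at most $C\Lambda\varrho^{n+1}/|p|$. Sum over $\varrho=2^{-j}r$.
\end{proof}

Let $\overline E(a)=\lfloor a\rfloor+\frac12$ and $\underline E(a)=\lceil a\rceil-\frac12=-\overline E(-a)$. Both functions are nondecreasing. The first is upper semicontinuous and the second is lower semicontinuous. For bounded $f$ set
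\[
\ok_r[x,f]=\int_{|z|>r}\overline E\big(f(x+z)-f(x)\big)K(z)\,dz,\qquad\ok=\limsup_{r\to0}\ok_r.
\]
Define $\uk_r$ with $\underline E$ in place of $\overline E$, and let $\uk=\liminf_{r\to0}\uk_r$. The products $N(p)\ok$ and $N(p)\uk$ are read as $0$ when $p=0$.

Suppose that $|p|r+\Lambda r^2<1$ and that $f(x+z)-f(x)\le p\cdot z+\Lambda|z|^2$ in $B_r$. Then in $B_r$ we have
\[
\overline E\big(f(x+z)-f(x)\big)\le\tfrac12\sgn(p\cdot z)+\one_{\{|p\cdot z|\le\Lambda|z|^2\}}.
\]
Since $K$ is even, Lemma \ref{slab} gives
\begin{equation}\label{up}
c_0N(p)\,\ok[x,f]\le c_0N(p)\,\ok_r[x,f]+C_0\Lambda r^{1-2s},
\end{equation}
with $C_0$ independent of $p$. Likewise, if $f(x+z)-f(x)\ge p\cdot z-\Lambda|z|^2$ in $B_r$, then
\begin{equation}\label{low}
c_0N(p)\,\uk[x,f]\ge c_0N(p)\,\uk_r[x,f]-C_0\Lambda r^{1-2s}.
\end{equation}

\subsection{The level set approach}
All functions here are bounded on bounded time intervals.

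\begin{defn}
An upper semicontinuous $U$ is a \emph{subsolution} of \eqref{LS} if
\[
\partial_t\varphi\le c_0N(\nabla\varphi)\,\ok[x,U(t,\cdot)]\quad\text{at }(t,x)
\]
whenever $\varphi\in C^2$, $t>0$, and $U-\varphi$ has a local maximum at $(t,x)$. A lower semicontinuous $U$ is a \emph{supersolution} if the reverse inequality holds, with $\uk$, at local minima. A \emph{solution} is both.
\end{defn}

The next two propositions are proved in Section \ref{secwp}.

\begin{prop}\label{comp}
Let $U_1$ be a subsolution and $U_2$ a supersolution on $[0,T]\times\R^n$. If $U_1(0,\cdot)\le U_0\le U_2(0,\cdot)$ for some bounded, uniformly continuous $U_0$, then $U_1\le U_2$ for $t<T$.
\end{prop}

\begin{prop}\label{exist}
For bounded, uniformly continuous $U_0$, equation \eqref{LS} has a unique solution on $[0,\infty)\times\R^n$ with $U(0,\cdot)=U_0$. It is bounded and uniformly continuous, and $U(t,\cdot)$ has the same modulus of continuity as $U_0$.
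\end{prop}

In particular, the fronts $\{U=k\}$ and $\{U=k+1\}$ never meet.

\begin{rem}\label{onefront}
If the oscillation of $U_0$ is less than $1$, the same holds for $U$, and $\overline E,\underline E$ take only the values $\pm\frac12$. Then $U$ satisfies \cite[Definition 1]{Im} with mobility $c_0N$. For Lipschitz $U_0$ it is therefore Imbert's unique level set solution of fractional mean curvature flow. To recover \cite[Theorem 1.1]{HP1}, take $U_0=1+\max\{-\frac14,\min\{d^0,\frac14\}\}$, where $d^0$ is the initial signed distance.
\end{rem}

\begin{rem}\label{smoothfronts}
Let $g$ be constant. Let $\Omega^1_t\Supset\dots\Supset\Omega^m_t$ be smooth bounded sets moving by \eqref{law} on $[0,T]$, with signed distances $d_k$. Choose a Lipschitz $U_0$, with values in a compact subset of $(0,m+1)$, such that $U_0-k$ has the sign of $d_k(0,\cdot)$. Moving every front by a distance $\beta$ changes \eqref{law} by $O(\beta)$; see the proof of Lemma \ref{geom}. Take $\beta=\beta_0e^{\Lambda t}$ with $\Lambda$ large and $\beta_0$ small. Then $\lambda+\sum_k\one_{\{d_k\ge\beta\}}$ is a subsolution, and it starts below $U_0$ if $\lambda>0$ is small. Hence $U>k$ in $\Omega^k_t$. Symmetrically, $U<k$ outside $\overline{\Omega^k_t}$. So Theorem \ref{main} contains \cite[Theorem 1.1]{HP2}.
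\end{rem}

\section{Heuristics}\label{secheur}

This section is formal and is not used in the proofs.

\subsection{The velocity}
Seen from a point of a front, the curvature and the other fronts exert a force $\sigma$. Measure normal distance in units of $\ep N(e)$. A profile $\Phi\simeq\phi$ moving with speed $VN(e)$ should satisfy
\[
\delta V\dot\Phi=\I_1[\Phi]-W'(\Phi)+\delta\sigma.
\]
Since $\dot\Phi\simeq(\dot\phi\circ\phi^{-1})(\Phi)$, this is nearly the stationary equation for the potential $W+\delta Q$, where $Q'=V\,\dot\phi\circ\phi^{-1}-\sigma$. A stationary layer exists only if the two wells have equal depth. This means $\int_0^1Q'=0$, that is, $V=c_0\sigma$.

\subsection{The rate}
Curvature changes the force exerted by a sharp interface. At distance $\tau$ from the interface, this change differs from $\frac12H_{2s}$ by about $|\tau|^{1-2s}$. A diffuse interface averages it against $\dot\phi\approx\langle\xi\rangle^{-1-2s}$, and
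\begin{equation}\label{omega}
\int_0^{\rho/\ep}(\ep\xi)^{1-2s}\langle\xi\rangle^{-1-2s}\,d\xi\asymp\omega_\ep\qquad\text{for fixed }\rho>0.
\end{equation}
For $s\ge\frac14$ this term dominates all other errors. For $s<\frac14$ it is comparable with the effect of the outer correction $\frac\delta\alpha\I[\one_\Omega]$. Applying $\I$ to that correction produces the fractional curvature of order $4s$.

\section{Preliminary results on the operator}\label{secprel}

Splitting the integral at a suitable radius gives
\begin{equation}\label{interp}
|\I[f]|\le C\|f\|_\infty^{1-2s}\|\nabla f\|_\infty^{2s}.
\end{equation}
In polar coordinates, for bounded Lipschitz $F$,
\begin{equation}\label{planar}
\int_{\R^n}\big(F(\xi+p\cdot z)-F(\xi)\big)K(z)\,dz=N(p)^{2s}\,\I_1[F](\xi).
\end{equation}
The function $N$ is even, $1$-homogeneous and positive away from $0$. It is Lipschitz because $|e\cdot\theta|^{2s-1}$ is integrable on the sphere.

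Solutions of \eqref{pde} are the bounded mild solutions, given by Duhamel's formula for the Markov semigroup generated by $\I$. Since $W'$ is Lipschitz, they exist, are unique, and obey the comparison principle. If the datum is Lipschitz, then $u^\ep$ is Lipschitz in $x$ on bounded time intervals. By \eqref{interp} it is then $C^1$ in $t$ and solves \eqref{pde} pointwise.

Suppose that $v\le u^\ep$ at the point $x$ shortly before time $t$, with equality at time $t$. Then the left time derivative of $v$ satisfies
\begin{equation}\label{touch}
\ep\partial_t^-v\ge\I[u^\ep]-\delta^{-1}W'(v)\quad\text{at }(t,x).
\end{equation}
Finally, $u^\ep-k$ solves \eqref{pde} for $k\in\Z$, and $u^\ep(R^{1+2s}t,Rx)$ solves \eqref{pde} with parameter $\ep/R$.

\section{The phase transition, the tilted layers, and the corrector}\label{secphi}

\subsection{The phase transition}
Call $G\in C^{1,1}(\R)$ a \emph{double well} if it is positive on a bounded interval $(a_-,a_+)\ni\frac12$ and zero elsewhere. A \emph{layer} for $G$ is a strictly increasing $\Phi\in C^1(\R)$ with
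\[
\I_1[\Phi]=G'(\Phi),\qquad\Phi(\pm\infty)=a_\pm,\qquad\Phi(0)=\tfrac12.
\]
The following lemma is proved in Section \ref{sec1d}.

\begin{lem}\label{layers}
\begin{enumerate}
\item[(a)] Every double well has a layer, and $\dot\Phi$ is bounded and uniformly continuous.
\item[(b)] Let $G_j\to G$ in $C^1$ be double wells, bounded in $C^{1,1}$, whose endpoints converge to those of the double well $G$. Then any layers for the $G_j$ converge in $C^1(\R)$, along a subsequence, to a layer for $G$.
\item[(c)] If $\xi_0>0$ and $G$ is convex on $[a_-,\Phi(-\xi_0)]$ and on $[\Phi(\xi_0),a_+]$, then $|\xi|\dot\Phi(\xi)\le8(a_+-a_-)/(1-2s)$ for $|\xi|\ge4\xi_0$.
\item[(d)] The layer $\phi$ for $W\one_{[0,1]}$ is unique.
\end{enumerate}
\end{lem}

\subsection{The tilted layers}
By \eqref{W}, $W'<0$ on $(\theta_-,0)$. For $M>0$ and small $\ep$, let $m_M$ be the smallest positive number with $W'(-m_M)=-M\delta$. It increases with $M$ and tends to $0$ with $\ep$.

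\begin{lem}\label{tilt}
There is $C_*=C_*(s,W)$ with the following property. Let $V<c_0\sigma$ and $M,h>0$. For small $\ep$ there are increasing functions $\Phi=\Phi_\ep\in C^1(\R)$, converging uniformly to $\phi$ as $\ep\to0$, such that:
\begin{enumerate}
\item[(i)] $\delta^{-1}\big(\I_1[\Phi]-W'(\Phi)\big)\ge V\dot\Phi-\sigma$ in $\R$;
\item[(ii)] $(1+|\xi|)\dot\Phi\le C_*$ and $\int\dot\Phi\le1$;
\item[(iii)] $W'(\Phi)<-M\delta$ for $|\xi|\ge h/\ep$. Moreover $\Phi<1-m_M$ in $\R$, and $\Phi<-m_M$ for $\xi\le-h/\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\dot\phi\circ\phi^{-1}$ is continuous on $[0,1]$, vanishes at the endpoints, and has integral $1/c_0$. So for small $\eta>0$ the function $V\dot\phi\circ\phi^{-1}-\sigma+\eta$ has negative mean. Given any $M'>|\sigma|+\eta$, we can therefore choose a smooth $1$-periodic $q$ and $\theta_1\in(0,\theta_0)$ with
\[
\int_0^1q=0,\qquad q=M'\text{ on }[-\theta_1,\theta_1],\qquad q(\phi)\ge V\dot\phi-\sigma+\eta\text{ in }\R.
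\]
The potential $W_\delta(u)=W(u)+\delta\int_0^uq$ is periodic, and it is convex on $[-\theta_1,\theta_1]$. For small $\delta$ its minimum is attained exactly on $[a',a'']+\Z$, where $a'\le a''<0$ tend to $0$. Thus $(W_\delta-\min W_\delta)\one_{[a'',1+a']}$ is a double well. Let $\Phi$ be a layer for it. Then $\int\dot\Phi\le1$ and
\[
\I_1[\Phi]-W'(\Phi)=\delta q(\Phi).
\]
By Lemma \ref{layers}(b) and (d), $\Phi\to\phi$ in $C^1(\R)$. This gives (i) for small $\ep$.

Fix $\xi_0$ such that $\phi$ is within $\theta_1/2$ of $\{0,1\}$ for $|\xi|\ge\xi_0$. For $|\xi|\ge4\xi_0$, Lemma \ref{layers}(c) bounds $|\xi|\dot\Phi$ by $8/(1-2s)$. On $|\xi|\le4\xi_0$, the function $(1+|\xi|)\dot\Phi$ converges uniformly to $(1+|\xi|)\dot\phi$, which is bounded on $\R$ by the same lemma. So (ii) holds for small $\ep$, with $C_*$ independent of $q$.

By (ii), $|\I_1[\Phi](\xi)|\le C|\xi|^{-2s}$ with $C=C(s,W)$. For $|\xi|\ge h/\ep$ and small $\ep$ we have $q(\Phi)=M'$, so $W'(\Phi)\le(Ch^{-2s}-M')\delta$. Taking $M'>M+Ch^{-2s}$ gives the first claim of (iii). The other two follow because $\Phi$ is increasing and $W'$ is nondecreasing near the wells.
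\end{proof}

\subsection{The corrector}
This subsection is needed only for Theorem \ref{rate}, and it assumes \eqref{reg}. We use the known estimates
\begin{equation}\label{decay}
\dot\phi\asymp\langle\xi\rangle^{-1-2s},\qquad|\ddot\phi|\le C\dot\phi,\qquad\phi-\one_{\{\xi>0\}}=-\frac{\sgn\xi+o(1)}{2s\alpha|\xi|^{2s}}\quad\text{as }|\xi|\to\infty;
\end{equation}
see \cite[Theorem 2.7]{CS}, \cite{DFV} and \cite[Lemma 5.1]{HP1}. Let $\LL=-\I_1+W''(\phi)$, so that $\LL\dot\phi=0$.

\begin{lem}\label{corrector}
Let $f\in C^1(\R)$ satisfy $|\dot f|\le C\dot\phi$ and $\int f\dot\phi=0$. Then $\LL\zeta=f$ has a bounded $C^1$ solution with $|\dot\zeta|\le C'\dot\phi$ and $\zeta(\pm\infty)=f(\pm\infty)/\alpha$.
\end{lem}

The proof is in Section \ref{sec1d}. We fix such a solution $\psi$ of
\begin{equation}\label{psi}
\LL\psi=1-c_0\dot\phi.
\end{equation}
It satisfies $\int\dot\psi=0$.

\section{Constructions of barriers}\label{secbar}

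In this section $u=u^\ep$ has Lipschitz data with $|u_0^\ep|\le L_0$, where $L_0$ is an integer. Then $|u|\le L_0$. Only finitely many levels $k$ matter, and after subtracting any of them we have $|u|\le L:=2L_0+1$.

\subsection{Relaxation to a well}
\begin{lem}\label{relax}
Let $\ell\in(\theta_-,0)$ and $R>0$. There is $M$ such that the following holds for small $\ep$, uniformly in $t_1\ge0$, $x_1$ and $k$. If $u(t_1,\cdot)>k+\ell$ in $B_R(x_1)$, then
\[
u(t,x_1)>k+\ell\ \text{ for }t_1\le t\le t_1+\ep,\qquad u(t_1+\ep,x_1)>k-m_M.
\]
\end{lem}

\begin{proof}
Take $k=0$ and $(t_1,x_1)=(0,0)$. First let
\[
v=\ell-\min\Big\{\frac{(|x|-R/2+A't/\delta)_+}{A\ep},\ L+1\Big\}.
\]
For small $\ep$ we have $v<u$ at $t=0$ and for $|x|\ge R$. By \eqref{interp}, $|\I[v]|\le CA^{-2s}/\delta$. At a first contact with $u$ we have $v\ge-L$ and $\I[u]\ge\I[v]$. So either $v=\ell$ and $\partial_t^-v=0$, or $\ep\partial_t^-v=-A'/(A\delta)$. In the two cases \eqref{touch} gives, respectively,
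\[
0\ge-CA^{-2s}-W'(\ell),\qquad-A'/A\ge-CA^{-2s}-\|W'\|_\infty.
\]
Both are false if we take $A$ large and then $A'$ large. Since $A'\ep/\delta\to0$, we conclude that $u>\ell$ in $[0,\ep]\times B_{R/4}$.

Next, for $0\le t\le\ep$ let
\[
v=\min\{\ell+t/\ep,\,-m_M\}-(L+1)\min\{4|x|/R,\,1\}.
\]
A first contact can occur only with $t>0$ and $|x|<R/4$. There $v=u\in(\ell,-m_M]$, so $-W'(v)\ge M\delta$ for small $\ep$. Now \eqref{touch} gives $1\ge-C+M$, with $C$ independent of $M$. This is false for large $M$. Hence $u(\ep,0)>v(\ep,0)=-m_M$.
\end{proof}

\subsection{Local subsolutions}
Let $\Phi$ be given by Lemma \ref{tilt}, with parameters $V$ and $\sigma$. Our barriers have the form
\begin{equation}\label{barrier}
v(t,x)=\Phi\Big(\frac{\varphi(t,x)}{\ep\,a(x)}\Big),\qquad a>0\text{ Lipschitz}.
\end{equation}

\begin{lem}\label{contact}
Suppose that at $(t,x)$ we have $p:=\nabla\varphi\ne0$, $a(x)=N(p)$ and $\partial_t\varphi\le VN(p)$. Suppose that $|D^2\varphi(t,\cdot)|+|\nabla\log a|\le\Lambda$ in $B_r(x)$. If $v\le u$ in $B_r(x)$ on a time interval ending at $t$, with equality at $(t,x)$, then
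\[
\int_{|z|>r}\Big[u(t,x+z)-\Phi\Big(\frac{\varphi(t,x)+p\cdot z}{\ep N(p)}\Big)\Big]K(z)\,dz\le\sigma+C\Lambda(1+|p|^{-1})r^{1-2s},
\]
where $C$ depends only on $n,s,g,W$.
\end{lem}

\begin{proof}
Let $\xi=\varphi(t,x)/(\ep N(p))$ and $\hat v(z)=\Phi(\xi+p\cdot z/(\ep N(p)))$. Since $|\eta|\dot\Phi(\eta)\le C_*$, replacing $a(x+z)$ by $a(x)$ changes $v(t,x+z)$ by at most $C_*\Lambda|z|$.

After this replacement, write $\Phi(\cdot)=\Phi(-\infty)+\int\dot\Phi(\eta)\one_{(\eta,\infty)}(\cdot)\,d\eta$. For each $\eta$, the indicators of $\{\varphi(t,x+z)>\ep N(p)\eta\}$ and $\{\varphi(t,x)+p\cdot z>\ep N(p)\eta\}$ differ in $B_r$ only on a set of the type in Lemma \ref{slab}. Therefore
\[
\int_{B_r}|v(t,x+z)-\hat v(z)|K(z)\,dz\le e:=C\Lambda(1+|p|^{-1})r^{1-2s}.
\]
Let $J$ be the integral in the statement. Using $u\ge v$ in $B_r(x)$, and \eqref{planar} for $\hat v$, we get
\[
\I[u](t,x)\ge\delta^{-1}\I_1[\Phi](\xi)+J-e.
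\]
Now \eqref{touch} and Lemma \ref{tilt}(i) give $V\dot\Phi(\xi)\ge\ep\partial_tv\ge V\dot\Phi(\xi)-\sigma+J-e$.
\end{proof}

\subsection{Persistence of a phase}
\begin{lem}\label{persist}
There is $c>0$, depending only on $n,s,g,W,L_0$, with the following property. Let $\ell\in(\theta_-,0)$, $R>0$ and $t_1\ge0$. If $u(t_1,\cdot)>k+\ell$ in $B_R(x_1)$ for all small $\ep$, then $u>k+\ell$ in $[t_1,t_1+cR^{1+2s}]\times B_{cR}(x_1)$ for all small $\ep$.
\end{lem}

\begin{proof}
We have $u>-L_0+\ell$ everywhere, and we climb from there one level at a time. By scaling and periodicity it suffices to prove the following claim, with $c'$ depending only on $n,s,g,W,L_0$.

\emph{If, for small $\ep$, $u>\ell$ in $[0,T]\times B_3$ and $u(0,\cdot)>1+\ell$ in $B_3$, then $u>1+\ell$ in $[0,\min\{T,c'\}]\times B_{1/2}$ for small $\ep$.}

By Lemma \ref{relax}, for all large $M$ we have in $\overline B_2$
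\[
u>-m_M\ \text{ for }\ep\le t\le T,\qquad u(\ep,\cdot)>1-m_M,\qquad u>1+\ell\ \text{ for }t\le\ep.
\]
Use \eqref{barrier} with $\varphi=1-|x|-At$, for $t\le T':=\min\{T,1/(4A)\}$. Let $a$ be a fixed positive Lipschitz function with $a(x)=N(x/|x|)$ for $|x|\ge\frac14$. In Lemma \ref{tilt} take $\sigma<0$, to be chosen, and
\[
V=c_0\sigma-1,\qquad h=\frac1{8\max a}.
\]
Put $A=|V|\max_{|e|=1}N(e)$. By Lemma \ref{tilt}(iii), $v<u$ in $\overline B_2$ at $t=\ep$. Also $v<u$ for $\frac32\le|x|\le2$ and $\ep\le t\le T'$. Suppose there is a first contact $(t,x)$ in $\overline B_2$.

If $|x|\ge\frac12$, Lemma \ref{contact} with $r=\frac18$ gives $-C\le\sigma+C$, where $C$ depends only on $n,s,g,W,L_0$. We fix $\sigma$ so negative that this fails.

If $|x|<\frac12$, then $\varphi\ge\frac18$ in $B_{1/8}(x)$. There $|\nabla v|\le C$ by Lemma \ref{tilt}(ii), so $\I[u](t,x)\ge-C$ with $C$ independent of $M$. Also $\partial_tv\le0$ and $-W'(v)>M\delta$. Hence \eqref{touch} gives $0\ge M-C$, which fails for large $M$.

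Thus $u>v$ in $[\ep,T']\times B_{1/2}$, where $v\to1$ uniformly. The claim follows with $c'=1/(4A)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

Part (b) is part (a) for $-u^\ep$, $W(-\,\cdot)$ and $1-U$; this change leaves $c_0$ the same. So we prove (a). By comparison we may replace $u_0^\ep$ by $\inf_y\{u_0^\ep(y)+|x-y|/\ep\}$, which is Lipschitz and has the same $\liminf_*$.

For $t>0$ let $\underline u=\liminf_*u^\ep$. The sets $\mathcal D_k=\{t>0,\ \underline u>k+\theta_-\}$ are open. If $\mathcal C\subset\mathcal D_k$ is compact, there is $\ell\in(\theta_-,0)$ such that $u^\ep>k+\ell$ in a fixed neighborhood of $\mathcal C$ for small $\ep$. Lemma \ref{relax} then gives $M$ such that
\begin{equation}\label{well}
u^\ep>k-m_M\quad\text{on }\mathcal C\text{ for small }\ep.
\end{equation}
In particular $\mathcal D_k=\{\underline u\ge k\}$, so $\chi=\lfloor\underline u\rfloor$ is lower semicontinuous. Extend $\chi$ to $t=0$ by its lower limit.

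\begin{prop}[Initialization]\label{init}
$\chi(0,\cdot)+1\ge U_0$.
\end{prop}

\begin{prop}[Propagation]\label{propag}
$\chi$ is a supersolution of \eqref{LS}.
\end{prop}

Given these, Proposition \ref{comp} yields $U\le\chi+1$. Where $U>k$, the integer $\chi$ exceeds $k-1$, so $\underline u\ge\chi\ge k$. This proves the theorem.

\subsection{Proof of Proposition \ref{init}}
Let $U_0(x)>k$. By hypothesis there is $\ell\in(\theta_-,0)$ such that $u_0^\ep>k+\ell$ in a fixed ball around $x$ for small $\ep$. By Lemma \ref{persist}, $\chi\ge k$ near $(0,x)$. Now take $k=\lceil U_0(x)\rceil-1$. \qed

\subsection{Proof of Proposition \ref{propag}}
Let $\chi-\varphi$ have a local minimum at $(t_0,0)$, with $t_0>0$. We may assume that $\chi=\varphi=0$ there. Lowering $\varphi$, we may also assume that
\[
\varphi=b(t-t_0)+p\cdot x-\Lambda\big(|x|^2+|t-t_0|^2\big).
\]
Write $Q_r=[t_0-r,t_0+r]\times\overline B_r$. Choose $r_0<t_0$ so that $\chi\ge0$ in $Q_{r_0}$ and $\chi>\varphi$ in $Q_{r_0}\setminus\{(t_0,0)\}$.

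\medskip\noindent\textbf{Case 1:} $p=0$. We must show that $b\ge0$. If $b<0$, there is $c'>0$ such that $\varphi(t_0-\tau,\cdot)>0$ on $\overline B_{c'\sqrt\tau}$ for all small $\tau>0$. Hence $\chi\ge1$ there. Since $1+2s<2$, we can fix $\tau$ with $\tau<c(c'\sqrt\tau)^{1+2s}$. Then \eqref{well} and Lemma \ref{persist} give $\chi(t_0,0)\ge1$, a contradiction.

\medskip\noindent\textbf{Case 2:} $p\ne0$. Shrink $r_0$ so that $|\nabla\varphi|\ge|p|/2$ in $Q_{r_0}$. Put $a(x)=N(\nabla\varphi(x))$, which does not depend on $t$. For balls inside $B_{r_0}$, the last term in Lemma \ref{contact} is at most $C_1r^{1-2s}$, with $C_1$ fixed.

Suppose that $b<c_0N(p)\,\uk[0,\chi(t_0,\cdot)]$. Choose $V$ and $\sigma$ with
\[
b/N(p)<V<c_0\sigma,\qquad\sigma<\uk[0,\chi(t_0,\cdot)].
\]
Then choose $r<r_0/2$ and $\eta>0$ with
\[
\uk_r[0,\chi(t_0,\cdot)]=\int_{|z|>r}\big(\chi(t_0,z)-\one_{\{p\cdot z>0\}}\big)K(z)\,dz>\sigma+C_1r^{1-2s}+2\eta.
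\]
By Fatou's lemma and $\underline u\ge\chi$, there is $\rho\in(0,r)$ such that
\begin{equation}\label{fatou}
\int_{|z|>r}\Big[u^\ep(t,x+z)-\phi\Big(\frac{\varphi(t,x)+h+\nabla\varphi(x)\cdot z}{\ep a(x)}\Big)\Big]K(z)\,dz>\sigma+C_1r^{1-2s}+\eta
\end{equation}
for all $(t,x)\in Q_\rho$ and $0<\ep,h<\rho$. We may also assume that $\partial_t\varphi\le Va$ in $Q_\rho$.

On the compact set $\Sigma=Q_{r_0}\setminus\operatorname{int}Q_\rho$, the function $\chi-\varphi$ is positive and lower semicontinuous. Fix $h\in(0,\rho)$ such that it exceeds $2h$ there. Then $\Sigma\cap\{\varphi\ge-2h\}\subset\mathcal D_1$. By \eqref{well}, for some $M$ and all small $\ep$,
\[
u^\ep>1-m_M\ \text{ on }\Sigma\cap\{\varphi\ge-2h\},\qquad u^\ep>-m_M\ \text{ on }Q_{r_0}.
\]
Take $\Phi$ from Lemma \ref{tilt} with the parameters $V,\sigma,M$ and $h/\max a$. Let $v=\Phi((\varphi+h)/(\ep a))$. By Lemma \ref{tilt}(iii), $v<u^\ep$ on $\Sigma$.

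A first contact in $Q_{r_0}$ would therefore lie in $Q_\rho$. Since $\Phi\to\phi$ uniformly, Lemma \ref{contact} would contradict \eqref{fatou} for small $\ep$. So $u^\ep>v$ in $Q_{r_0}$. But $v\to1$ uniformly near $(t_0,0)$, whence $\chi(t_0,0)\ge1$. This is a contradiction. \qed

\section{Proof of Theorem \ref{rate}}\label{secrate}

Since $0\le u^\ep\le1$, we may redefine $W$ outside $[0,1]$ so that $W\in C^{3,\nu}(\R)$. Fix $\rho>0$ that is small compared with the radii of interior and exterior tangent balls of the surfaces $\Gamma_t$. Truncate $d$ smoothly, leaving it unchanged where $|d|\le3\rho$ and making it locally constant where $|d|\ge4\rho$. By \eqref{decay}, this changes the profiles in the theorem by $O(\delta)$.

For a shift $\beta=\beta(t)$ with $|\beta|\le\rho$, set
\[
D=d-\beta,\qquad\xi=D/\ep,\qquad Z=(D^2+\ep^2)^{\frac{1-2s}2}.
\]

\subsection{The geometric error}
For $\gamma\in(0,1)$, let $\I_1^\gamma$ have kernel $|y|^{-1-\gamma}$. Let $\I^\gamma$ have kernel $K_\gamma=c_\gamma|z|^{-n-\gamma}$, normalized so that it acts as $\I_1^\gamma$ on functions of one variable. For $|d|\le3\rho$, let $\kappa_\gamma(t,x)$ be the value of $\frac12H_\gamma(\Omega_t)$, computed with $K_\gamma$, at the point of $\Gamma_t$ nearest to $x$.

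We drop the index when $\gamma=2s$. Then $\partial_td=c_0\kappa$ for $|d|\le3\rho$, and we extend $\kappa$ smoothly to $\R^n$ with bounded derivatives. If $\Omega_t$ is a ball, we take $\kappa_\gamma$ to depend on $t$ only; it is negative.

For $\dot F\in L^1\cap L^\infty$ define
\begin{align*}
\A_\gamma[F]&=\I^\gamma[F(D/\ep)]-\ep^{-\gamma}\I_1^\gamma[F](\xi)=\int_\R\dot F(\eta)\,\Psi_\gamma(\ep\eta,x)\,d\eta,\\
\Psi_\gamma(h,x)&=\I^\gamma[\one_{\{D>h\}}](x)-\I^\gamma_1[\one_{(h,\infty)}](D(x)).
\end{align*}
Fubini's theorem applies because each term of $\Psi_\gamma$ is $O(|D(x)-h|^{-\gamma})$.

\begin{lem}\label{geom}
Let $|h|,|D(x)|\le\rho$ and $\tau=D(x)-h$. Then
\begin{equation}\label{g1}
|\Psi_\gamma-\kappa_\gamma|\le C\big(|\tau|^{1-\gamma}+|h|+|\beta|\big).
\end{equation}
If $\Omega_t$ is a ball, then $\Psi_\gamma$ extends continuously to $\tau=0$, and
\begin{equation}\label{g2}
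\Psi_\gamma-\kappa_\gamma\ge c|\tau|^{1-\gamma}-C\big(|\tau|+|h|+|\beta|\big),\qquad|\partial_h\Psi_\gamma|\le C|\tau|^{-\gamma}.
\end{equation}
\end{lem}

\begin{proof}
Let $p=\nabla D(x)$ and $y=x-\tau p$, so that $D(y)=h$. Put $S(z)=\one_{\{D(y+z)>h\}}-\one_{\{p\cdot z>0\}}$. Then $\Psi_\gamma=\int S(z)K_\gamma(z-\tau p)\,dz$.

The tangent balls show that $|p\cdot z|\le C|z|^2$ on the support of $S$. So this support has volume at most $C\varrho^{n+1}$ in $B_\varrho$, and on it $|z-\tau p|^2=(1+O(\tau))(|z|^2+\tau^2)$. Hence
\[
\Psi_\gamma=\int SK_\gamma-\int ST_\tau+O(\tau),\qquad T_\tau=c_\gamma\Big(|z|^{-n-\gamma}-(|z|^2+\tau^2)^{-\frac{n+\gamma}2}\Big).
\]
We have $0\le T_\tau\le C|z|^{-n-\gamma}\min\{1,\tau^2/|z|^2\}$. Summing over dyadic shells gives $\int|S|T_\tau\le C|\tau|^{1-\gamma}$. For a ball, $S\le0$, and $S=-1$ on a subset of the shell $|\tau|/2<|z|<|\tau|$ of volume at least $c|\tau|^{n+1}$. So in that case $-\int ST_\tau\ge c|\tau|^{1-\gamma}$.

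The integral $\int SK_\gamma$ is $\frac12H_\gamma(\{D>h\})(y)$. We compare it with $\kappa_\gamma=\int S'K_\gamma$, where $S'$ is the analogous function at the nearest point $y'\in\Gamma_t$. Let $l=|y-y'|=|h+\beta|$. Since $\nabla d(y)=\nabla d(y')$, the functions $d(y+z)-d(y)$ and $d(y'+z)$ differ by at most $Cl\min\{|z|^2,1\}$. So $S\ne S'$ forces $|d(y'+z)|\le Cl\min\{|z|^2,1\}$. For small $l$ this set has volume at most $Cl\min\{\varrho,1\}^{n+1}$ in $B_\varrho$. Hence $\int|S-S'|K_\gamma\le Cl$. For other $l$ this bound is trivial. This proves \eqref{g1} and the first part of \eqref{g2}.

If $\{D>h\}$ is a ball of radius $R_h$, scaling gives $\Psi_\gamma=R_h^{-\gamma}f(\tau/R_h)$. Here $f(\tau)=\int S(z)K_\gamma(z-\tau p)\,dz$, with $S$ taken for the unit ball. The function $f$ is continuous, and
\[
|f'(\tau)|\le C\int|S|\,(|z|+|\tau|)^{-n-\gamma-1}\,dz\le C|\tau|^{-\gamma}.\qedhere
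\]
\end{proof}

Let $|\dot F|\le C\dot\phi$. Where $|D|\ge\rho/2$, the function $\A[F]$ is bounded. Where $|D|\le\rho/2$, the levels $|h|>\rho$ contribute $O(\delta)$. Integrating \eqref{g1} over the remaining levels and using \eqref{omega}, we obtain in all of $\R^n$
\begin{equation}\label{A1}
\Big|\A[F]-\kappa\int\dot F\Big|\le C(Z+\omega+|\beta|).
\end{equation}
For a ball we get two more estimates in the same way. If $F$ is smooth and $\dot F$ has compact support, then
\begin{equation}\label{A2}
\Big|\A_\gamma[F]-\kappa_\gamma\int\dot F\Big|\le C\big((|D|+\ep)^{1-\gamma}+|\beta|\big).
\end{equation}
Also, by \eqref{g2},
\begin{equation}\label{A3}
\A[\phi]\ge\kappa+c_1\omega-C(|D|+\delta+|\beta|)\qquad\text{with }c_1>0.
\end{equation}
For the term $c_1\omega$, keep only those $\eta$ whose sign is opposite to that of $D$, and use \eqref{decay} and \eqref{omega}.

\subsection{A family of barriers}
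Fix $\Lambda_0$ such that $\Lambda_0\dot\phi+W''(\phi)\ge\alpha/2$ in $\R$. Let $b(t)$ satisfy $b(0)\ge0$ and $|b|+|b'|=O(\omega)$. Let $w(t,x)$ be smooth enough and bounded uniformly in $\ep$. Set
\[
\lambda=\lambda_0e^{-t/\ep},\qquad\beta=b+\Lambda_0\int_0^t\lambda=b+O(\ep),\qquad v=\phi(\xi)+\delta\big(\kappa\psi(\xi)+w-\lambda\big).
\]
In each application, the bound on $w$ for small $\ep$ does not depend on $\lambda_0$. We fix $\lambda_0$ so large that $v(0,\cdot)\le u_0^\ep$.

Let $\mathcal J[v]=\ep\partial_tv-\I[v]+\delta^{-1}W'(v)$. We have
\[
\I[v]=\delta^{-1}W'(\phi)+\A[\phi]+\kappa\I_1[\psi]+\delta\big(\kappa\A[\psi]+\mathcal B+\I[w]\big),
\]
where $\mathcal B=\int(\kappa(x+z)-\kappa(x))\,\psi(D(x+z)/\ep)K(z)\,dz$ is bounded. It vanishes for a ball. Next, $\partial_tD=c_0\kappa-b'-\Lambda_0\lambda$ where $|d|\le3\rho$, and $\dot\phi,\dot\psi=O(\ep\delta)$ elsewhere.

Expand $W'(v)$ to second order and use \eqref{psi}. Apart from those inside $w$, the terms containing $\lambda$ add up to $-\lambda(\Lambda_0\dot\phi+W''(\phi))+O(\delta\lambda)\le0$. What remains is
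\begin{equation}\label{J}
\mathcal J[v]\le-b'\dot\phi+\kappa-\A[\phi]+W''(\phi)w-\delta\I[w]+\delta\ep\,\partial_tw+\delta\mathcal R+o(\delta),
\end{equation}
with the bounded remainder
\[
\mathcal R=c_0\kappa^2\dot\psi+\tfrac12W'''(\phi)(\kappa\psi+w)^2-\kappa\A[\psi]-\mathcal B.
\]
If the right side of \eqref{J} is nonpositive on a time interval $[0,t_1]$, then on that interval the comparison principle gives
\begin{equation}\label{concl}
u^\ep\ge\phi\big((d-\beta)/\ep\big)-C\delta.
\end{equation}

\subsection{Proof of (i)}
Take $w=-C_1Z-C_2b$ and $b=\omega e^{\Lambda_0C_2t}$. For small $\ep$ we have $|\beta|\le2b$ and $C_2b\le1$. Since
\[
|Z(x+z)-Z(x)|\le C\min\{\ep^{-2s}|z|,\ |z|^{1-2s},\ 1\},
\]
we get $\delta|\I[Z]|\le C\omega$. Also $\delta\ep\,\partial_tw=O(\ep)$. Because $W''(\phi)\ge\alpha/2$ for large $|\xi|$,
\[
W''(\phi)Z\ge\tfrac\alpha2Z-C\ep^{1-2s}.
\]
Finally, $b'\dot\phi+C_2bW''(\phi)\ge\frac\alpha2C_2b$. So \eqref{J} and \eqref{A1} give
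\[
\mathcal J[v]\le\big(C-\tfrac\alpha2C_1\big)Z+\big(C(C_1)-\tfrac\alpha2C_2\big)b.
\]
This is nonpositive if we take $C_1$ large and then $C_2$ large. Now \eqref{concl} is the lower bound. The upper bound is the lower bound for $1-u^\ep$, with the potential $W(1-\cdot)$ and the complementary sets. \qed

\subsection{Proof of (ii)}
Let $\Omega_0=B_1$ and $b=-c_2\omega t$. It suffices to find $w$ and $c_2,t_1>0$ such that $\mathcal J[v]\le0$ on $[0,t_1]$. Indeed, $\omega/\ep\to\infty$, so \eqref{concl} then gives $u^\ep(t,\cdot)>\frac12$ on $\{d\ge-\frac12c_2\omega t\}$, for fixed $t$ and small $\ep$.

\medskip\noindent\textbf{Case 1:} $s\ge\frac14$. Take $c_2=c_1/(2\sup\dot\phi)$ and $w=-C_1(D^2+\ep^2)^{1/2}$. This $w$ is uniformly Lipschitz, and $W''(\phi)w\le-\frac\alpha2C_1|D|+O(\ep)$. For large $C_1$, \eqref{J} and \eqref{A3} give
\[
\mathcal J[v]\le-\tfrac12c_1\omega+C(\delta+|\beta|).
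\]
Here $\delta=o(\omega)$ and $|\beta|\le c_2\omega t_1+O(\ep)$. So the right side is negative for small $t_1$ and $\ep$.

\medskip\noindent\textbf{Case 2:} $s<\frac14$, so that $\omega=\delta$. Let
\[
\mathfrak m=\int_\R\big(c_0\dot\psi+\tfrac12W'''(\phi)\psi^2\big)\dot\phi\,d\xi.
\]
Passing to $1-u^\ep$ exchanges the ball with its complement. It replaces $W,\phi,\psi$ by $W(1-\cdot)$, $1-\phi(-\,\cdot)$, $\psi(-\,\cdot)$, and so it changes the sign of $\mathfrak m$. We may therefore assume that $\mathfrak m\le0$. If $W$ is symmetric, this only requires a different choice of $\psi$, and we keep the ball.

\emph{Step 1: the outer correction.} Let $\Theta$ be smooth, equal to $0$ for $\xi\le-1$ and to $1$ for $\xi\ge1$. Take
\[
w=w_1+\delta\zeta(\xi),\qquad w_1=\alpha^{-1}\big(\A[\Theta]-\kappa\big),
\]
with $\zeta$ to be chosen from Lemma \ref{corrector}. The operators $\I^\gamma$ and $\I_1^\gamma$ have the same Fourier symbol, a negative multiple of the $\gamma$-th power of the frequency. Hence $\I\circ\I=-\mu\I^{4s}$ and $\I_1\circ\I_1=-\mu\I_1^{4s}$ with the same $\mu>0$. It follows that
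\[
\delta\,\I\big[\A[\Theta]\big]=-\mu\delta\A_{4s}[\Theta]-\A\big[\I_1[\Theta]\big].
\]
With $X=\phi-\Theta-\alpha^{-1}\I_1[\Theta]$, we obtain the identity
\begin{equation}\label{id}
\kappa-\A[\phi]+W''(\phi)w_1-\delta\I[w_1]=\frac{\mu\delta}\alpha\A_{4s}[\Theta]+\big(W''(\phi)-\alpha\big)w_1-\A[X].
\end{equation}

\emph{Step 2: $\A[X]=o(\delta)$ uniformly.} We have $\I_1[\Theta]\sim-\frac{\sgn\xi}{2s}|\xi|^{-2s}$ at infinity. So \eqref{decay} gives $X=o(|\xi|^{-2s})$ and $|\dot X|\le C\dot\phi$. With a fixed smooth cutoff write $X(h/\ep)=X_1(h)+X_2(h)$, where $X_1$ is supported in $|h|\le\rho/2$ and $X_2$ in $|h|\ge\rho/4$.

The function $X_2$ is $o(\delta)$ and has Lipschitz constant $O(\delta)$. By \eqref{interp} it contributes $o(\delta)$. Since $4s<1$, dominated convergence gives $\|X_1\|_{L^2}=o(\delta)$. If $|D(x)|\le\rho$, the contribution of $X_1$ is $-\int X_1\,\partial_h\Psi\,dh$. By \eqref{g2} and the Cauchy--Schwarz inequality this is $O(\|X_1\|_{L^2})$. If $|D(x)|>\rho$, then $X_1(D)$ vanishes near $x$, and the contribution is $O(\|X_1\|_{L^1})$.

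\emph{Step 3: the other errors.} Write $\mathcal E$ for any term that is bounded uniformly in $\ep$, and that tends to zero uniformly on $\{|\xi|\le\xi_0\}$ for every $\xi_0$. By \eqref{A1} and \eqref{A2}, each of $w$, $\A[\psi]$ and $\A_{4s}[\Theta]-\kappa_{4s}$ is such a term. So is $\ep\partial_tw_1$. Indeed, $\ep\partial_t\A[\Theta]$ equals $\partial_tD\,\A[\dot\Theta]$ where $|d|\le3\rho$, it is bounded elsewhere, and $\int\ddot\Theta=0$.

Moreover $|W''(\phi)-\alpha|\le C\delta(|D|+\ep)^{-2s}$. So by \eqref{A2},
\[
|(W''(\phi)-\alpha)w_1|\le C\delta(|D|+\ep)^{1-4s}+C|\beta|=\delta\mathcal E+C|\beta|.
\]
The term $\delta\zeta$ of $w$ contributes $\delta\LL\zeta+O(\delta^2)$ to \eqref{J}. Combining these bounds with \eqref{id}, we get
\begin{equation}\label{last}
\mathcal J[v]\le\delta\big(c_2\dot\phi+f+\LL\zeta+\mathcal E+Ct+o(1)\big),
\end{equation}
where
\[
f(\xi)=\frac\mu\alpha\kappa_{4s}(0)+\kappa(0)^2\big(c_0\dot\psi+\tfrac12W'''(\phi)\psi^2\big).
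\]
Here we took $c_2\le1$. For small $\ep$, the bound on $\mathcal E$ and the constant $C$ do not depend on $\zeta$.

\emph{Step 4: the choice of $\zeta$.} We have $\int f\dot\phi=\frac\mu\alpha\kappa_{4s}(0)+\kappa(0)^2\mathfrak m=:-4\eta<0$. Since $\dot\phi$ is integrable, there is a smooth $f_1$, constant outside a compact set, such that $\int f_1\dot\phi=0$ and
\[
f+f_1\le-3\eta\ \text{ in }\R,\qquad f+f_1\le-3\eta-\sup|\mathcal E|\ \text{ for large }|\xi|.
\]
Let $\zeta$ solve $\LL\zeta=f_1$. Then $f+\LL\zeta+\mathcal E\le-2\eta$ everywhere for small $\ep$. Choose $c_2$ with $c_2\sup\dot\phi\le\eta$, and $t_1$ with $Ct_1\le\eta/2$. Now \eqref{last} gives $\mathcal J[v]\le0$. \qed

\section{Proofs of Propositions \ref{comp} and \ref{exist}}\label{secwp}

\subsection{Proof of Proposition \ref{comp}}
Suppose that $U_1>U_2$ at some point with $t<T$. Then there are $m,\eta>0$ such that, for all small $\lambda>0$ and all $\gamma,\gamma'>0$, the maximum of
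\[
U_1(t,x)-U_2(\tau,y)-\frac{|x-y|^2}{2\gamma}-\frac{(t-\tau)^2}{2\gamma'}-\frac\eta{T-t}-\lambda\langle x\rangle
\]
exceeds $2m$. Fix $\gamma$ so that $U_0(x)-U_0(y)-|x-y|^2/(2\gamma)\le m$ for all $x,y$. For each $\lambda$, semicontinuity lets us take $\gamma'$ so small that a maximum point $(t,x,\tau,y)$ has $0<t,\tau<T$.

The vector $p=(x-y)/\gamma$ is bounded uniformly in $\lambda$. Subtract the two viscosity inequalities, using \eqref{up} and \eqref{low} with $\Lambda=1+1/\gamma$. For a small $r$ independent of $\lambda$, we get
\begin{equation}\label{doub}
\frac\eta{2T^2}\le c_0N(p)\big(\ok_r[x,U_1(t,\cdot)]-\uk_r[y,U_2(\tau,\cdot)]\big)+O(\lambda).
\end{equation}
In particular, $\varrho=|x-y|$ stays in a compact subset of $(0,\infty)$ as $\lambda\to0$.

Fix $R>r$. Let $Y$ be the set of $z\in B_R$ at which the integrand of $\ok_r$ exceeds that of $\uk_r$. If $z\in Y$, there is an integer $k$, in a fixed finite range, with
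\[
U_1(t,x+z)-U_1(t,x)\ge k\ge U_2(\tau,y+z)-U_2(\tau,y).
\]
Consider the compact set $G_k=\{y'\in\overline B_R(y):U_2(\tau,y')\le U_2(\tau,y)+k\}$. It contains $y+z$. For every $y'\in G_k$, maximality gives $|x+z-y'|^2\ge\varrho^2-2\gamma\lambda R$. Thus
\[
\varrho^2-2\gamma\lambda R\le\dist(x+z,G_k)^2\le\varrho^2.
\]
For compact $G$, the function $\varrho\mapsto\varrho^{-n}|\{\dist(\cdot,G)\le\varrho\}|$ is nonincreasing. This is due to Kneser \cite{Kn}; for finite $G$ it holds because Voronoi cells are star-shaped, and the general case follows by approximation. Hence $|Y|\to0$ as $\lambda\to0$. The upper limit of the right side of \eqref{doub} is therefore at most $CR^{-2s}$. Letting $R\to\infty$ gives a contradiction. \qed

\subsection{Proof of Proposition \ref{exist}}
We use Perron's method. If $f\in C^2$ is bounded with bounded derivatives, then \eqref{up} and \eqref{low} show that $f-Ct$ is a subsolution and $f+Ct$ is a supersolution for large $C$. Let $\mathcal S$ be the family of subsolutions $w$ with $w(0,\cdot)\le U_0$. Let $U$ be the upper semicontinuous envelope of $\sup\mathcal S$, and $U_*$ the lower semicontinuous envelope of $U$. Approximating $U_0$ by such $f$ from both sides and using Proposition \ref{comp}, we get $U=U_*=U_0$ at $t=0$.

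\emph{$U$ is a subsolution.} Let $U-\varphi$ have a strict local maximum at $(t,x)$. There are $w_j\in\mathcal S$ and points $(t_j,x_j)\to(t,x)$ that maximize $w_j-\varphi$ over a fixed neighborhood, with $w_j(t_j,x_j)\to U(t,x)$. By \eqref{up}, at these points
\[
\partial_t\varphi\le c_0N(\nabla\varphi)\,\ok_r[x_j,w_j(t_j,\cdot)]+C_0\Lambda r^{1-2s},
\]
for a fixed $\Lambda$ and all small $r$. By Fatou's lemma, $\limsup_j\ok_r[x_j,w_j(t_j,\cdot)]\le\ok_r[x,U(t,\cdot)]$. Let $j\to\infty$ and then $r\to0$.

\emph{$U_*$ is a supersolution.} Otherwise some $\varphi$ touches $U_*$ strictly from below at a point $(t_0,x_0)$ with $t_0>0$, and at that point, for some small $r$,
\[
\partial_t\varphi<c_0N(\nabla\varphi)\,\uk_r[x_0,U_*(t_0,\cdot)]-C_0\Lambda r^{1-2s}.
\]
Here $\Lambda$ bounds $D^2\varphi$ nearby. Let $\tilde U=\max\{U,\varphi+h\}$ in the cylinder of radius $2r$ about $(t_0,x_0)$, and $\tilde U=U$ elsewhere. As $h\downarrow0$, the set $\{\tilde U>U\}$ shrinks to $(t_0,x_0)$. At points $(t,x)$ of this set, for small $h$, Fatou's lemma and \eqref{low} give
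\[
\partial_t\varphi<c_0N(\nabla\varphi)\,\uk_r[x,\tilde U(t,\cdot)]-C_0\Lambda r^{1-2s}\le c_0N(\nabla\varphi)\,\ok[x,\tilde U(t,\cdot)].
\]
A test function touching $\tilde U$ from above at such a point has the same first derivatives as $\varphi$. At all other points it also touches $U\le\tilde U$. So $\tilde U\in\mathcal S$. But $\tilde U>U$ somewhere, a contradiction.

Proposition \ref{comp} now gives $U=U_*$ and uniqueness. The remaining assertions follow by comparing $U$ with constants, and with its translates in $x$ and $t$ plus constants. \qed

\section{Proofs of Lemmas \ref{layers} and \ref{corrector}}\label{sec1d}

We use the following regularity result \cite[Propositions 2.8 and 2.9]{Si}. Let $f$ be bounded. If $\I_1[f]$ is bounded, then $f\in C^\nu$ for all $\nu<2s$. If $f$ and $\I_1[f]$ are in $C^\nu$, then $f\in C^{\nu'}$ for all noninteger $\nu'<\nu+2s$. Both statements come with estimates.

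\subsection{Proof of Lemma \ref{layers}}
(b) By iterating the result just quoted, the layers are bounded in some $C^{1,\nu}(\R)$. For any layer,
\[
\I_1[\Phi](x)=\frac1{2s}\int_\R\frac{\sgn(y-x)}{|y-x|^{2s}}\,\dot\Phi(y)\,dy.
\]
Multiply by $\dot\Phi(x)$ and integrate over $x<\xi$. By antisymmetry we obtain a form of the Hamiltonian identity of Cabr\'e and Sire:
\[
G(\Phi(\xi))=\frac1{2s}\iint_{x<\xi<y}\frac{\dot\Phi(x)\dot\Phi(y)}{(y-x)^{2s}}\,dx\,dy.
\]
Since $\min\{|J|,y-x\}(y-x)^{-2s}\le|J|^{1-2s}$, it follows that $\int_JG(\Phi)\le C|J|^{1-2s}$ for every interval $J$.

A subsequence of the layers for $G_j$ converges in $C^1_{\rm loc}$ to a nondecreasing solution $\Phi$. It takes values in $[a_-,a_+]$, has $\Phi(0)=\frac12$, and obeys the same integral bound. That bound forces $\Phi(\pm\infty)=a_\pm$. By monotonicity the convergence is uniform, and by interpolation it holds in $C^1(\R)$.

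If $\Phi(\xi+h)=\Phi(\xi)$ for some $h>0$, then the nonnegative function $w=\Phi(\cdot+h)-\Phi$ satisfies $w(\xi)=\I_1[w](\xi)=0$. So $w\equiv0$, which is impossible. Thus $\Phi$ is strictly increasing.

(a) By \cite[Theorem 2.4]{CS}, a smooth potential has a layer if it is positive on an interval and vanishes, with its derivative, at the endpoints. Mollify $G$ with a kernel that is positive exactly on $(-1/j,1/j)$, and apply (b).

(c) Let $0<h<\xi_0$ and $w=(\Phi(\cdot+h)-\Phi)/h>0$. Then $\int w=a_+-a_-$, and convexity gives $\I_1[w]\ge0$ for $|\xi|\ge2\xi_0$. Let $|\xi_1|\ge4\xi_0$ and $R=|\xi_1|/2$. Let $\xi_2$ maximize $(R-|\xi-\xi_1|)w(\xi)$, and put $\varrho=R-|\xi_2-\xi_1|$. For $|y|\le\varrho/2$ we have $w(\xi_2+y)\le(1+2|y|/\varrho)w(\xi_2)$. Splitting the integral at $|y|=\lambda\varrho$, with $\lambda=(1-2s)/4$, we get
\[
0\le\I_1[w](\xi_2)\le\Big(\frac{4\lambda}{1-2s}-\frac1s\Big)\frac{w(\xi_2)}{(\lambda\varrho)^{2s}}+\frac{a_+-a_-}{(\lambda\varrho)^{1+2s}}.
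\]
The bracket is at most $-1$. So $Rw(\xi_1)\le\varrho w(\xi_2)\le(a_+-a_-)/\lambda$. Let $h\to0$.

(d) This is the sliding method; compare \cite[Remark 2.5]{CS}. Let $\phi_1,\phi_2$ be layers. Suppose that $\phi_1(\cdot+\tau)-\phi_2$ has a negative minimum at $\xi$. There $\I_1$ of the difference is positive, so $W'(\phi_1(\xi+\tau))>W'(\phi_2(\xi))$. Convexity near the wells forces $\phi_2(\xi)>\theta_0$ and $\phi_1(\xi+\tau)<1-\theta_0$. Thus $-C\le\xi\le C-\tau$.

Hence $\tau^*=\inf\{\tau:\phi_1(\cdot+\tau)\ge\phi_2\}$ is finite. Letting $\tau\uparrow\tau^*$ produces a point where $\phi_1(\cdot+\tau^*)$ touches $\phi_2$ from above. The two functions then coincide, as at the end of (b). The normalization gives $\tau^*=0$. \qed

\subsection{Proof of Lemma \ref{corrector}}
Choose $0\le P\in C_c^\infty(\R)$ with $W''(\phi)+P\ge\alpha/2$, and put $\LL_0=\LL+P$. Expand $\LL_0^{-1}$ in a Neumann series around the resolvent $(\Lambda-\I_1)^{-1}$, where $\Lambda=\sup(W''(\phi)+P)$. This shows that $\LL_0$ is invertible on $L^\infty$, and that its inverse is symmetric and positivity improving.

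For large $\lambda$, the function $\bar\zeta=\dot\phi(\cdot/\lambda)$ satisfies $\LL_0\bar\zeta\ge\frac\alpha4\bar\zeta$. By \eqref{decay} it is comparable to $\dot\phi$. So
\begin{equation}\label{weight}
|h|\le C\dot\phi\quad\Longrightarrow\quad|\LL_0^{-1}h|\le C'\dot\phi.
\end{equation}
Together with the H\"older estimate, this shows that $\mathcal T=\LL_0^{-1}P$ is compact on $L^\infty$. Note that $\mathcal T\dot\phi=\dot\phi$.

Suppose that $\mathcal T\zeta=\zeta$. By \eqref{weight} there is a least real $a$ with $e:=a\dot\phi-\zeta\ge0$. If $e\not\equiv0$, then $e=\mathcal Te>0$. So $e\ge c\dot\phi$ on the support of $P$, and hence $e\ge c\mathcal T\dot\phi=c\dot\phi$ in $\R$. This contradicts the choice of $a$. Therefore $\ker(1-\mathcal T)=\R\dot\phi$.

By the Fredholm alternative, the range of $1-\mathcal T$ has codimension one. By symmetry it lies in the hyperplane $\{h:\int hP\dot\phi=0\}$, so it equals that hyperplane. The hyperplane contains $\LL_0^{-1}f$, because $\int(\LL_0^{-1}f)P\dot\phi=\int f\dot\phi=0$. This gives a bounded solution of $\LL\zeta=f$, and $\zeta\in C^{1,\nu'}(\R)$ for some $\nu'>0$ by regularity.

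Differentiating the equation gives $\LL_0\dot\zeta=\dot f-W'''(\phi)\dot\phi\,\zeta+P\dot\zeta$. So $|\dot\zeta|\le C'\dot\phi$ by \eqref{weight}. Then $\I_1[\zeta]\to0$ at infinity, which gives the limits of $\zeta$. \qed

\end{document}
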